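\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Elementary estimates on the top Lyapunov exponent]{An elementary proof of effective estimates on the top Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jurga and Morris approximated the top Lyapunov exponent of a random product of positive $2\times 2$ matrices, with an explicit error of order $\exp(-\gamma N^2)$, using the eigenvalues of the products of length at most $N$. We give a short, self-contained proof of their theorem which needs no spectral theory of operators. The limit of the approximations is identified by Abel summation, and the rate of convergence follows from Hadamard's inequality for finite matrices. The resulting error bound is smaller than the original one.
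\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a collection $\A=\{A_1,\ldots,A_k\}$ of invertible real matrices, together with a probability vector $\p=(p_1,\ldots,p_k)$. We write $\A^n$ for the family of products $A=A_{i_1}\cdots A_{i_n}$, one for each word $i_1\cdots i_n$, and give such a product the weight $p_A=p_{i_1}\cdots p_{i_n}$. The \emph{top Lyapunov exponent} is
$$\Lambda=\lim_{n\to\infty}\frac1n\sum_{A\in\A^n}p_A\log\norm{A}.$$
This limit exists by subadditivity and is the same for every norm. Furstenberg and Kesten \cite{fk} showed that it is also the almost sure growth rate of the random product. Our subject is the approximation of $\Lambda$ in the following setting.

\begin{ass}\label{ass}
Each $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\A$ is an invertible $2\times2$ matrix with positive entries, and
$$C_1=\max_{A\in\A}\max\left\{a+c,\ b+d,\ \frac1{a+c},\ \frac1{b+d}\right\}>1.$$
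\end{ass}

The column sums of any $A\in\A^n$ lie between $C_1^{-n}$ and $C_1^n$, so that
\begin{equation}\label{trivial}
|\Lambda|\leq\log C_1.
\end{equation}
In particular the excluded case $C_1=1$ is trivial.

Following the cycle expansions of Mainieri \cite{ma} and Bai \cite{bai}, Pollicott \cite{pol} used determinants of transfer operators to approximate $\Lambda$ at a super-exponential rate. Jurga and Morris \cite{jm} simplified his approximations and made the rate effective. To state their result, let $\lambda_1(A)>|\lambda_2(A)|$ label the eigenvalues of a positive matrix $A$, put $\rho(A)=\lambda_2(A)/\lambda_1(A)$, and set
$$t_n=\sum_{A\in\A^n}\frac{p_A}{1-\rho(A)},\qquad \tau_n=\sum_{A\in\A^n}\frac{p_A\log\lambda_1(A)}{1-\rho(A)}.$$
With $n_1,\ldots,n_l$ running over positive integers, set also
\begin{align*}
a_n&=\sum_{l=1}^n\frac{(-1)^l}{l!}\sum_{n_1+\cdots+n_l=n}\ \prod_{m=1}^l\frac{t_{n_m}}{n_m},\\
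\alpha_n&=\sum_{l=1}^n\frac{(-1)^l}{l!}\sum_{n_1+\cdots+n_l=n}\ \sum_{j=1}^l\frac{\tau_{n_j}}{n_j}\prod_{m\neq j}\frac{t_{n_m}}{n_m}.
\end{align*}

\begin{thm}[Jurga and Morris \cite{jm}]\label{thm jm}
There are explicit constants $C,\gamma>0$, depending only on $\A$, such that the approximations
$$\Lambda_N=\frac{\sum_{n=1}^N\alpha_n}{\sum_{n=1}^Nna_n}$$
satisfy $|\Lambda-\Lambda_N|\leq C\exp(-\gamma N^2)$ for all $N$ beyond an explicit threshold.
\end{thm}

In \cite{jm} the threshold appears in the detailed error bound which accompanies the theorem, and which we recall in \S\ref{summary}. It cannot be dispensed with, since the denominator of $\Lambda_N$ may vanish for small $N$; see Example \ref{eg small}.

The proof in \cite{jm} realises $\Lambda$ as the derivative of the leading eigenvalue of a family of trace-class operators on a Hardy space. It draws on analytic perturbation theory, Lidskii's theorem, inequalities between eigenvalues and singular values, a trace formula for composition operators, and a spectral gap estimate on a second space of Lipschitz functions. Related results have been obtained by way of operator determinants by Wang and Steinsaltz \cite{ws} for Markovian products, by Morris \cite{mo} for the $p$-radius, and by Pollicott \cite{pol2}, who gave further effective estimates.

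Our aim is to show that Theorem \ref{thm jm} requires only linear algebra and basic complex analysis. We use the same parameters as \cite{jm}. Let $R$ be the largest of the ratios $a/c$, $c/a$, $b/d$, $d/b$ over all $A\in\A$, and let
$$r=\frac{R-1}{R+1},\qquad \theta=\max_{A\in\A}\arcsin\frac{|a+c-b-d|}{a+b+c+d},\qquad C_2=\sqrt{(\log C_1)^2+\theta^2}.$$
The Birkhoff contraction coefficient and its average are
$$\kappa(A)=\frac{|\sqrt{ad}-\sqrt{bc}|}{\sqrt{ad}+\sqrt{bc}},\qquad s=\sum_{i=1}^kp_i\kappa(A_i).$$
For $A\in\A$ the number $\sqrt{ad/bc}$ lies in $[1/R,R]$ and is not $1$, so $0<\kappa(A)\leq r$ and $0<s\leq r<1$. Finally, define
$$B_n=\frac{r^{n(n-1)/2}}{\prod_{i=1}^n(1-r^i)},\qquad \epsilon_N=\sum_{n>N}nB_n,\qquad \delta=\prod_{j=0}^\infty(1-sr^j).$$

\begin{thm}\label{main}
Under Assumption \ref{ass}, if $\epsilon_N<\delta$ then $\Lambda_N$ is well defined and
\begin{equation}\label{bound}
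|\Lambda-\Lambda_N|\leq\frac{4C_2\,\epsilon_N}{\delta-\epsilon_N}.
\end{equation}
In particular, let $\gamma=\frac12\log\frac1r$, $P=\prod_{i=1}^\infty(1-r^i)$ and $C_3=2P^{-2}(1-\sqrt r)^{-2}$. Then
\begin{equation}\label{gauss}
|\Lambda-\Lambda_N|\leq4C_2C_3\exp(-\gamma N^2)\qquad\text{whenever }\gamma N^2\geq\log C_3.
\end{equation}
\end{thm}

This contains Theorem \ref{thm jm}. We will also check that (\ref{bound}) applies whenever the detailed bound of \cite{jm} does, and is smaller.

The main simplification is that the limit of $\Lambda_N$, and the size of its denominator, can be read off from the two elementary facts
$$|t_n-1|\leq\frac{s^n}{1-r^n}\qquad\text{and}\qquad\frac{\tau_n}{n}\to\Lambda.$$
These replace the simplicity of the leading eigenvalue, the perturbation argument and the spectral gap estimate. It then remains only to show that $a_n$ and $\alpha_n$ are small. As we never have to interpret the zeros of a determinant as eigenvalues, this can be done with minors of finite matrices.

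The individual tools are not new. The weighted projective action and the Cauchy estimate in the parameter $t$ are taken from \cite{jm}. Extracting the leading zero or pole of a zeta function from the asymptotics of periodic orbit sums is a familiar device; see \cite{pp}. The trace formula which we reprove in Lemma \ref{trace} is due to Ruelle \cite{ruelle}, and its derivation from a matrix of Taylor coefficients is well known; see \cite[\S II]{dspv}, and \cite{fried} for another approach through Taylor approximation. Expansion in principal minors and the use of Hadamard's inequality go back to von Koch and Fredholm; see \cite{bo}.

In \S\ref{prel} we collect some facts about positive matrices and determinants. In \S\ref{approx} we recover $\Lambda$ from the generating functions of $a_n$ and $\alpha_n$. In \S\ref{est} we bound these coefficients and deduce Theorem \ref{main}, and \S\ref{eg} contains examples.

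\section{Preliminaries}\label{prel}

\subsection{Eigenvalues and the Birkhoff contraction coefficient}

From now on $\norm{\cdot}$ is the maximum norm on vectors, or the matrix norm which it induces. Both parts of the next lemma are classical (compare \cite{fk} and \cite{birkhoff, hopf}), and in two dimensions they can be checked directly.

\begin{lma}\label{eig}
Every $A=A_{i_1}\cdots A_{i_n}\in\A^n$ satisfies
$$\lambda_1(A)\leq\norm{A}\leq R\lambda_1(A)\qquad\text{and}\qquad|\rho(A)|\leq\kappa(A_{i_1})\cdots\kappa(A_{i_n})\leq r^n.$$
\end{lma}

\begin{proof}
Let $v$ be the positive eigenvector of $A$ whose smaller entry is $1$. Since $v$ is a positive combination of the columns of $A_{i_1}$, its larger entry is at most $R$. Hence
$$\lambda_1(A)\leq\norm{A}=\norm{A(1,1)^{\mathrm T}}\leq\norm{Av}\leq R\lambda_1(A).$$
Next put $Q(x,y)=xy$. The identity
$$(ax+by)(cx+dy)=(\sqrt{ad}+\sqrt{bc})^2xy+(\sqrt{ac}\,x-\sqrt{bd}\,y)^2$$
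shows that $|\det A_i|\,Q(u)\leq\kappa(A_i)Q(A_iu)$ for every positive vector $u$. Applying this $n$ times gives $|\det A|\,Q(v)\leq\kappa(A_{i_1})\cdots\kappa(A_{i_n})\lambda_1(A)^2Q(v)$. This is the second claim, because $\rho(A)=\det A/\lambda_1(A)^2$.
\end{proof}

\subsection{Projective action}

Let $D=\{z\in\C:|z|\leq1\}$. For a positive invertible matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ define
$$w_A(z)=\frac{(a+c)(1+z)+(b+d)(1-z)}{2},\qquad\phi_A(z)=\frac{(a-c)(1+z)+(b-d)(1-z)}{2w_A(z)}.$$
Direct calculation gives
\begin{equation}\label{action}
A\begin{pmatrix}1+z\\1-z\end{pmatrix}=w_A(z)\begin{pmatrix}1+\phi_A(z)\\1-\phi_A(z)\end{pmatrix},\qquad\phi_A'(z)=\frac{\det A}{w_A(z)^2}.
\end{equation}
The image $w_A(D)$ is the disc (possibly a point) with a diameter joining $b+d$ to $a+c$. It lies in the right half plane, so for $t\in\C$ the principal logarithm defines a function $w_A^t=\exp(t\log w_A)$ which is holomorphic near $D$. The real M\"obius map $\phi_A$ therefore has no pole in $D$, and $\phi_A(D)\subset D$ is the disc with a diameter joining $\frac{b-d}{b+d}$ to $\frac{a-c}{a+c}$.

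When $A\in\A$ these last two points lie in $[-r,r]$, while on $D$ we have $C_1^{-1}\leq|w_A|\leq C_1$ and $|\arg w_A|\leq\theta$, so that $|\log w_A|\leq C_2$. Thus
\begin{equation}\label{sup}
|\phi_A|\leq r\quad\text{and}\quad|w_A^t|\leq e^{C_2|t|}\quad\text{on }D,\text{ for all }A\in\A.
\end{equation}
For any two positive invertible matrices $A$ and $A'$, (\ref{action}) yields
\begin{equation}\label{cocycle}
\phi_{AA'}=\phi_A\circ\phi_{A'},\qquad w_{AA'}^t=(w_A^t\circ\phi_{A'})\,w_{A'}^t
\end{equation}
on $D$, since the principal logarithms of two numbers in the right half plane add. In particular $|\phi_A|\leq r$ on $D$ for every $A\in\A^n$.

\subsection{Determinants}

Recall Hadamard's inequality: the absolute value of the determinant of a finite complex matrix is at most the product of the Euclidean lengths of its rows.

\begin{lma}\label{det}
Let $L=(L(j,l))_{j,l\geq0}$ be a complex matrix whose row with index $j$ has Euclidean length at most $Kr^j$, for every $j$. Then the sums
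$$\tr L^m=\sum_{j_1,\ldots,j_m\geq0}L(j_1,j_2)L(j_2,j_3)\cdots L(j_m,j_1)$$
converge absolutely, and the coefficient of $z^n$ in the formal series $\exp\left(-\sum_{m\geq1}\frac{z^m}{m}\tr L^m\right)$ has absolute value at most $K^nB_n$.
\end{lma}

\begin{proof}
The general term of the sum is bounded by $K^mr^{j_1+\cdots+j_m}$. So the sum converges absolutely, and is the limit of the corresponding traces for the finite upper left corners of $L$. The coefficient of $z^n$ is a polynomial in the first $n$ traces, and hence it suffices to treat a finite matrix $L$.

In that case the series equals $\det(I-zL)$, as one sees by triangularising $L$. Up to sign, its $n$th coefficient is the sum of the principal $n\times n$ minors of $L$. By Hadamard's inequality it is bounded in absolute value by
$$K^n\sum_{0\leq j_1<\cdots<j_n}r^{j_1+\cdots+j_n}=K^nB_n.$$
For the last equality, write $j_i=i-1+g_1+\cdots+g_i$ and sum the geometric series in each of $g_1,\ldots,g_n\geq0$.
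\end{proof}

\section{Approximations of $\Lambda$}\label{approx}

Define entire functions $T_m$ and $b_n$ of $t\in\C$ by
\begin{equation}\label{gen}
T_m(t)=\sum_{A\in\A^m}\frac{p_A\lambda_1(A)^t}{1-\rho(A)},\qquad\sum_{n=0}^\infty b_n(t)z^n=\exp\left(-\sum_{m=1}^\infty\frac{T_m(t)}{m}z^m\right),
\end{equation}
where the second equation is an identity of formal power series in $z$. We have $T_m(0)=t_m$ and $T_m'(0)=\tau_m$, so expanding the exponential gives $b_n(0)=a_n$ and $b_n'(0)=\alpha_n$. Evaluating (\ref{gen}) and its derivative at $t=0$ we obtain
\begin{equation}\label{FE}
\begin{split}
F(z)&:=1+\sum_{n=1}^\infty a_nz^n=\exp\left(-\sum_{m=1}^\infty\frac{t_m}{m}z^m\right),\\
E(z)&:=\sum_{n=1}^\infty\alpha_nz^n=-F(z)\sum_{m=1}^\infty\frac{\tau_m}{m}z^m.
\end{split}
\end{equation}
The Lyapunov exponent is determined by the behaviour of these two series near $1$.

\begin{prop}\label{abel}
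The series $F$ and $E$ converge for $|z|<1$, and there is a real number $G\geq\delta$ such that
$$\lim_{x\uparrow1}\frac{F(x)}{1-x}=G,\qquad\lim_{x\uparrow1}E(x)=-G\Lambda.$$
\end{prop}

\begin{proof}
By Lemma \ref{eig},
\begin{equation}\label{tm}
|t_m-1|\leq\sum_{A\in\A^m}p_A\left|\frac1{1-\rho(A)}-1\right|\leq\frac{1}{1-r^m}\sum_{A\in\A^m}p_A|\rho(A)|\leq\frac{s^m}{1-r^m}.
\end{equation}
The same lemma gives $\log\lambda_1(A)=\log\norm{A}+O(1)=O(m)$ uniformly over $A\in\A^m$. Together with (\ref{tm}) this implies
\begin{equation}\label{taum}
\frac{\tau_m}{m}=\frac1m\sum_{A\in\A^m}p_A\log\norm{A}+O\left(\frac1m\right)+O(s^m)\longrightarrow\Lambda.
\end{equation}
The sequences $t_m$ and $\tau_m/m$ are thus bounded, so (\ref{FE}) holds with convergent series for $|z|<1$. Moreover, by (\ref{tm}),
$$\sum_{m=1}^\infty\frac{|t_m-1|}{m}\leq\sum_{j=0}^\infty\sum_{m=1}^\infty\frac{(sr^j)^m}{m}=-\log\delta.$$
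Since $1-x=\exp(-\sum_mx^m/m)$, it follows that as $x\uparrow1$,
$$\frac{F(x)}{1-x}=\exp\left(-\sum_{m=1}^\infty\frac{t_m-1}{m}x^m\right)\longrightarrow G:=\exp\left(-\sum_{m=1}^\infty\frac{t_m-1}{m}\right)\geq\delta.$$
The Abel means of a convergent sequence tend to its limit, so (\ref{taum}) gives
\[E(x)=-\frac{F(x)}{1-x}\cdot(1-x)\sum_{m=1}^\infty\frac{\tau_m}{m}x^m\longrightarrow-G\Lambda.\qedhere\]
\end{proof}

\section{Estimates}\label{est}

\subsection{Estimates on $|a_n|$ and $|\alpha_n|$}

In order to apply Lemma \ref{det} we express the numbers $T_m(t)$ as traces. Fix $t\in\C$. For each product $A\in\A^m$, $m\geq1$, define a matrix $L_A$ by the Taylor expansions
\begin{equation}\label{taylor}
w_A(z)^t\phi_A(z)^j=\sum_{l=0}^\infty L_A(j,l)z^l\qquad(j\geq0),
\end{equation}
which converge uniformly on $D$, and put $L=\sum_{i=1}^kp_iL_{A_i}$.

\begin{lma}\label{trace}
The row of $L$ with index $j$ has Euclidean length at most $e^{C_2|t|}r^j$, and $\tr L^m=T_m(t)$ for every $m\geq1$.
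\end{lma}

\begin{proof}
The row consists of the Taylor coefficients of $\sum_ip_iw_{A_i}^t\phi_{A_i}^j$. By (\ref{sup}) this function is bounded by $e^{C_2|t|}r^j$ on the unit circle, so the first claim follows from Parseval's identity.

Let $A'$ be another product. Substituting $\phi_{A'}(z)$ for $z$ in (\ref{taylor}), multiplying by $w_{A'}(z)^t$ and using (\ref{cocycle}), we find that
$$w_{AA'}^t\phi_{AA'}^j=\sum_{l=0}^\infty L_A(j,l)\,w_{A'}^t\phi_{A'}^l$$
uniformly on $D$. Comparing Taylor coefficients gives $L_{AA'}=L_AL_{A'}$, and therefore $L^m=\sum_{A\in\A^m}p_AL_A$. Since $|\phi_A|\leq r<1$ on $D$, Cauchy's formula gives
$$\sum_{j=0}^\infty L_A(j,j)=\sum_{j=0}^\infty\frac1{2\pi\mathrm i}\int_{|z|=1}\frac{w_A(z)^t\phi_A(z)^j}{z^{j+1}}\,\mathrm dz=\frac1{2\pi\mathrm i}\int_{|z|=1}\frac{w_A(z)^t}{z-\phi_A(z)}\,\mathrm dz.$$
By Rouch\'e's theorem $z-\phi_A(z)$ has exactly one zero in $D$, and it is simple. To locate it, scale the positive eigenvector of $A$ to the form $(1+z_A,1-z_A)$ with $-1<z_A<1$. Then (\ref{action}) shows that $\phi_A(z_A)=z_A$, $w_A(z_A)=\lambda_1(A)$ and $\phi_A'(z_A)=\rho(A)$. The residue is thus $\lambda_1(A)^t/(1-\rho(A))$, and summing with the weights $p_A$ proves the second claim.
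\end{proof}

\begin{prop}\label{coef}
For every $n\geq1$ we have $|a_n|\leq B_n$ and $|\alpha_n|\leq eC_2nB_n$.
\end{prop}

\begin{proof}
Lemmas \ref{det} and \ref{trace} give $|b_n(t)|\leq e^{nC_2|t|}B_n$ for all $t\in\C$. The first bound is the case $t=0$. The second is Cauchy's estimate for $b_n'(0)$ on the circle $|t|=1/(nC_2)$.
\end{proof}

\subsection{Summary}\label{summary}

We now combine the two propositions.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{coef} the functions $F$ and $E$ are entire. Proposition \ref{abel} therefore says that $F(1)=0$ and
$$\sum_{n=1}^\infty na_n=F'(1)=-G,\qquad\sum_{n=1}^\infty\alpha_n=E(1)=-G\Lambda.$$
Hence $\sum_{n\geq1}(\alpha_n-\Lambda na_n)=0$. Using Proposition \ref{coef}, and $|\Lambda|\leq C_2$ from (\ref{trivial}), we obtain for every $N\geq1$
\begin{equation}\label{allN}
\left|\sum_{n=1}^N\alpha_n-\Lambda\sum_{n=1}^Nna_n\right|=\left|\sum_{n>N}(\alpha_n-\Lambda na_n)\right|\leq(e+1)C_2\epsilon_N\leq4C_2\epsilon_N.
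\end{equation}
Also $|\sum_{n=1}^Nna_n|\geq G-\epsilon_N\geq\delta-\epsilon_N$. Dividing proves (\ref{bound}).

For $n>N$ we have $n(n-1)\geq N^2+(n-1)$, and so
$$\epsilon_N\leq\frac{r^{N^2/2}}{P}\sum_{n=1}^\infty nr^{(n-1)/2}=\frac P2\,C_3\exp(-\gamma N^2).$$
Since $s\leq r$ we have $\delta\geq P$. If $\gamma N^2\geq\log C_3$ it follows that $\delta-\epsilon_N\geq P/2$, and (\ref{bound}) gives (\ref{gauss}).
\end{proof}

Even below the threshold, (\ref{allN}) bounds the error by the computable quantity $4C_2\epsilon_N/|\sum_{n=1}^Nna_n|$ whenever $\Lambda_N$ is defined.

It remains to compare (\ref{bound}) with the detailed bound in \cite[\S4.3]{jm}. Let $C_0=1/(r\sqrt{1-r^2})$, choose $M\geq2$ with $C_0r^{(M+1)/2}<1$, and put
$$\alpha_N^+=\sum_{n>N}\frac{nB_n}{(1-r^2)^{n/2}},\qquad\alpha^-=(1-s)^{M-2}\prod_{n=M}^\infty\left(1-C_0r^{(n+1)/2}\right).$$
After collecting terms, that bound reads
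\begin{equation}\label{old}
|\Lambda-\Lambda_N|\leq eC_2\left(1+\frac{\alpha_0^+}{\alpha^-}\right)\frac{\alpha_N^+}{\alpha^--\alpha_N^+}\qquad\text{whenever }\alpha_N^+<\alpha^-.
\end{equation}
(The introduction of \cite{jm} gives the weaker version with $r$ in place of $s$.) Clearly $\epsilon_N\leq\alpha_N^+$. Comparing $\delta=\prod_{n\geq2}(1-sr^{n-2})$ with $\alpha^-$ factor by factor gives $\delta\geq\alpha^-$, because $sr^{n-2}\leq s$ and $sr^{n-2}\leq r^{n-1}\leq C_0r^{(n+1)/2}$. Lastly $\alpha_0^+\geq1\geq\alpha^-$, so $e(1+\alpha_0^+/\alpha^-)\geq2e>4$. Thus (\ref{bound}) implies (\ref{old}).

\section{Examples}\label{eg}

The following examples are not needed for the proof. The first measures the gain in the error bound, and the second explains the threshold on $N$.

\begin{exam}
Two pairs of matrices are studied in \cite[\S5]{jm}, both with $\p=(\frac12,\frac12)$. For the pair $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}3&1\\2&1\end{smallmatrix}\right)$ we have $r=\frac13$, $C_2<1.67$, $\delta\geq P>0.56$ and $\epsilon_{10}<1.13\cdot10^{-25}$. Hence
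$$|\Lambda-\Lambda_{10}|<1.4\cdot10^{-24},$$
while the bound reported there, in the same basis, is about $1.4\cdot10^{-22}$. For the pair $\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}5&2\\2&5\end{smallmatrix}\right)$ we have $r=\frac12$, $C_2=\log7$, $\delta\geq P>0.288$ and $\epsilon_{15}<4.2\cdot10^{-35}$. Hence
$$|\Lambda-\Lambda_{15}|<1.2\cdot10^{-33},$$
compared with about $7.3\cdot10^{-29}$.
\end{exam}

\begin{exam}\label{eg small}
Let $A_1=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $A_2=\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$. These matrices have common eigenvectors, and $\Lambda=p_1\log3+p_2\log4$. The denominator of $\Lambda_2$ is $a_1+2a_2=t_1^2-t_1-t_2$. This is a polynomial in $p_1$ which equals $\frac23$ at $p_1=0$ and $-\frac38$ at $p_1=1$, so it has a zero $p^*\in(0,1)$. Put
$$\mu_j=p_13^{-j}+p_22^{-j},\qquad h_j=p_1p_2(2^{-j}-3^{-j})\log\tfrac43.$$
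Expanding $(1-\rho(A))^{-1}$ as a geometric series gives $t_n=\sum_{j\geq0}\mu_j^n$ and $\tau_n/n-\Lambda t_n=\sum_{j\geq1}h_j\mu_j^{n-1}$. Since $\alpha_1+\alpha_2=t_1\tau_1-\tau_1-\tau_2/2$, we find for $0<p_1<1$ that
$$\alpha_1+\alpha_2-\Lambda(a_1+2a_2)=\sum_{j\geq1}h_j(t_1-1-\mu_j)>0.$$
Therefore $|\Lambda-\Lambda_2|\to\infty$ as $p_1\to p^*$, and no bound depending only on the matrices can hold for every $N$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{bai} Z.-Q. Bai, \emph{On the cycle expansion for the Lyapunov exponent of a product of random matrices}, J. Phys. A \textbf{40} (2007), 8315--8328.

\bibitem{birkhoff} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem{bo} F. Bornemann, \emph{On the numerical evaluation of Fredholm determinants}, Math. Comp. \textbf{79} (2010), 871--915; arXiv:0804.2543.

\bibitem{dspv} C. P. Dettmann, N. S{\o}ndergaard, G. Palla and G. Vattay, \emph{Spectrum of stochastic evolution operators: polynomial basis approach}, arXiv:math/9902136.

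\bibitem{fried} D. Fried, \emph{The flat-trace asymptotics of a uniform system of contractions}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 1061--1073.

\bibitem{fk} H. Furstenberg and H. Kesten, \emph{Products of random matrices}, Ann. Math. Statist. \textbf{31} (1960), 457--469.

\bibitem{hopf} E. Hopf, \emph{An inequality for positive linear integral operators}, J. Math. Mech. \textbf{12} (1963), 683--692.

\bibitem{jm} N. Jurga and I. Morris, \emph{Effective estimates on the top Lyapunov exponents for random matrix products}, Nonlinearity \textbf{32} (2019), 4117--4146. Section numbers refer to arXiv:1901.10944.

\bibitem{ma} R. Mainieri, \emph{Zeta function for the Lyapunov exponent of a product of random matrices}, Phys. Rev. Lett. \textbf{68} (1992), 1965--1968.

\bibitem{mo} I. D. Morris, \emph{Fast approximation of the $p$-radius, matrix pressure or generalised Lyapunov exponent for positive and dominated matrices}, arXiv:1905.00749.

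\bibitem{pp} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990).

\bibitem{pol} M. Pollicott, \emph{Maximal Lyapunov exponents for random matrix products}, Invent. Math. \textbf{181} (2010), 209--226.

\bibitem{pol2} M. Pollicott, \emph{Effective estimates of Lyapunov exponents for random products of positive matrices}, Nonlinearity \textbf{34} (2021), 6705--6718.

\bibitem{ruelle} D. Ruelle, \emph{Zeta-functions for expanding maps and Anosov flows}, Invent. Math. \textbf{34} (1976), 231--242.

\bibitem{ws} F. Wang and D. Steinsaltz, \emph{Bai--Pollicott algorithm for Markovian products of positive matrices}, arXiv:1904.05560.

\end{thebibliography}

\end{document}
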